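# The sharp price of adaptation in symmetric location estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compton and Valiant showed that the centre of an unknown mixture $p$ of $k$ centred symmetric log-concave densities can be estimated from $n$ samples with error $\omega_p(O(k\log^3 n)/n)$, where $\omega_p$ is the Hellinger modulus. We replace $k\log^3n$ by $\log n+\sqrt{\min(k,n^{1/3})}$ and prove that this is optimal up to a universal constant for every $k\ge2$. We also find the optimal dependence on the failure probability. The result extends to all symmetric unimodal densities, for which the sharp rate is $\omega_p(\Theta(n^{-5/6}))$. A single parameter-free estimator attains all these bounds in near-linear time.

## 1. Introduction

We observe $n$ independent samples from $p_\mu=p(\cdot-\mu)$. Both $\mu\in\mathbb R$ and the even density $p$ are unknown. Put
$$h^2(p,q)=\tfrac12\int(\sqrt p-\sqrt q)^2,\qquad \omega_p(\varepsilon)=\sup\{t\ge0:h^2(p,p_t)\le\varepsilon\}.$$
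By Le Cam's two-point method, even an estimator that knows $p$ has error of order at least $\omega_p(c\log(1/\delta)/n)$ with probability $\delta$. We determine how much the argument of $\omega_p$ must be enlarged to give a rate attainable without knowing $p$.

For finite $k$, let $\mathcal M_k$ be the class of mixtures of at most $k$ even log-concave densities. Let $\mathcal M_\infty\supset\mathcal M_k$ be the class of all even densities that are nonincreasing on $(0,\infty)$.

### Previous results

Compton and Valiant [CV, Theorem 1.1] gave a parameter-free estimator that, for every $p\in\mathcal M_k$, satisfies
$$|\hat\mu-\mu|\le\tfrac12\,\omega_p\!\left(\frac{Ck\log(2n/\delta)\log^2(2n)}{n}\right)$$
with probability $1-\delta$. They also showed [CV, Theorem 1.2] that over $\mathcal M_\infty$ no estimator attains $A\,\omega_p\big(c/(An^{9/10}\sqrt{\log n})\big)$, for any $A\ge1$.

For $k=1$, Wang and Gao [WG] attained the optimal rate $\omega_p(C\log(1/\delta)/n)$ with an estimator that depends on $\delta$. Their result also covers symmetric unimodal densities with monotone hazard rate. Compton and Schramm [CS] extended the bound of [CV] to linear regression, again with linear dependence on $k$. To our knowledge, the bound of [CV] was the best known for every $k\ge2$, and the optimal exponent for $\mathcal M_\infty$ was unknown.

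### New results

Define
$$\Phi=\Phi(n,k,\delta)=\begin{cases}\log(1/\delta),&k=1,\\[2pt] \log(n/\delta)+\sqrt{\min(k,n^{1/3})\,\log(1/\delta)},&2\le k\le\infty.\end{cases}$$

**Theorem 1 (upper bound).** There are a universal constant $C$ and a randomized estimator $\hat\mu$, whose only input is the sample, with the following property. For all $n\ge 1$, $1\le k\le\infty$, $p\in\mathcal M_k$, $\mu\in\mathbb R$ and $\delta\in(0,1/2]$,
$$\mathbb P\Big(|\hat\mu-\mu|>\tfrac12\,\omega_p(C\Phi/n)\Big)\le\delta .$$
The estimator uses $O(n\log^3n)$ operations on real numbers.

**Theorem 2 (lower bound).** There are universal constants $c,n_0>0$ with the following property. Let $n\ge n_0$, $1\le k\le\infty$ and $e^{-n}\le\delta\le1/16$. For every estimator, possibly randomized and depending on $k$ and $\delta$, there are $p\in\mathcal M_k$ and $\mu\in\mathbb R$ such that for all $A\ge1$,
$$\mathbb P\Big(|\hat\mu-\mu|>A\,\omega_p\big(c\Phi/(An)\big)\Big)>\delta .$$

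For constant $\delta$, the improvements are as follows.

* The factor $k\log^3n$ becomes at most $\sqrt k+\log n$. Both terms are necessary for $2\le k\le n^{1/3}$.
* For every symmetric unimodal density, with no smoothness or tail assumption, the error is at most $\omega_p(Cn^{-5/6})$.
* The exponent $9/10$ in the lower bound of [CV] becomes the optimal exponent $5/6$.

The rate for $k=1$ is due to [WG]. We include it because the same estimator attains it, without knowing $k$ or $\delta$. The estimator of [CV] is deterministic and faster than ours by logarithmic factors. We have not optimized constants.

### Ideas and credit

Here is an informal explanation of the square root. Suppose $p$ has $k$ small jumps, each of which can be located to within $\ell$. An estimator that knows their positions achieves error $\ell/k$. Otherwise, each mirrored pair of jumps gives an independent estimate of $\mu$, and averaging gives $\ell/\sqrt k$. At most about $n^{1/3}$ such jumps can be resolved.

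The upper bound shows that this loss is the worst possible away from the centre. We compare square roots of counts in mirrored intervals, as in [CV], but we combine all intervals using weights learned from an independent sample. Estimating a score function is classical [S, B], and our local choice of scale is in the spirit of Lepski's method [L]. The two main steps are Proposition 6, which learns the weights without logarithmic loss, and Lemma 8, which compares the resulting signal with the Hellinger distance.

A separate statistic detects spikes at the centre and accounts for the additive $\log n$. Summing test errors over scales follows Le Cam [LC]. Our pilot uses shortest intervals, as in [PJL]. The lower bound uses random staircases, an idea from [CV], with a different prior and comparison. It also uses a hidden narrow component, in the spirit of [LY].

**Conventions.** The letters $c,C$ denote positive universal constants that may change between occurrences. A *dyadic integer* is one of $1,2,4,\dots$. A variable $\xi$ is *sub-Gaussian* if $\mathbb Ee^{t\xi}\le e^{Ct^2}$ for all real $t$. This implies $\mathbb E e^{c\xi^2}\le2$. The property is preserved by linear combinations of independent variables whose coefficient vector has bounded Euclidean norm. In Sections 2–5 we assume that $n$ exceeds a large universal constant. For smaller $n$, Theorem 1 is vacuous, since $\omega_p(1)=\infty$.

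## 2. Two tools

**Lemma 3.** Let $N\sim\mathrm{Poisson}(\lambda)$ and $\psi(\lambda)=\mathbb E\sqrt N$. Then $\sqrt N-\psi(\lambda)$ is sub-Gaussian, $\psi(\lambda)\le\sqrt\lambda$, and
$$\frac{x-y}{2\sqrt{1+x}}\le\psi(x)-\psi(y)\le\frac{3(x-y)}{\sqrt{1+x}}\qquad(x\ge y\ge0).\tag{1}$$

*Proof.* The Poisson rate function satisfies $x\log(x/\lambda)-x+\lambda\ge(\sqrt x-\sqrt\lambda)^2$. Hence each tail of $\sqrt N-\sqrt\lambda$ beyond $t$ has probability at most $e^{-t^2}$, which gives the first claim. The second is Jensen's inequality.

Next, $\psi'(\lambda)=\mathbb E(\sqrt{N+1}+\sqrt N)^{-1}$ and $\mathbb E(N+1)^{-1}\le\min(1,1/\lambda)\le2/(1+\lambda)$. Jensen's inequality therefore gives
$$\frac1{2\sqrt{1+\lambda}}\le\psi'(\lambda)\le\sqrt{\frac2{1+\lambda}}.$$
Integrating proves (1). ∎

We use Finner's generalization of Hölder's inequality [F]. Let $(\xi_j)$ be independent. Let $F_\alpha\ge0$ be finitely many variables, with $F_\alpha$ a function of $(\xi_j)_{j\in W_\alpha}$ for a finite set $W_\alpha$. If $\gamma_\alpha\ge0$ and $\sum_{\alpha:j\in W_\alpha}\gamma_\alpha\le1$ for every $j$, then
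$$\mathbb E\prod_\alpha F_\alpha^{\gamma_\alpha}\le\prod_\alpha(\mathbb EF_\alpha)^{\gamma_\alpha}.$$
Taking $F_\alpha=e^{G_\alpha}$ and $\gamma_\alpha=c_\alpha/M$, and applying Markov's inequality, gives the following.

**Lemma 4.** Let $G_\alpha$ be a function of $(\xi_j)_{j\in W_\alpha}$. Suppose $c_\alpha\ge0$ and $\sum_{\alpha:j\in W_\alpha}c_\alpha\le M$ for every $j$. Then, with probability at least $1-e^{-u}$,
$$\sum_\alpha c_\alpha G_\alpha\le\sum_\alpha c_\alpha\log\mathbb Ee^{G_\alpha}+Mu .$$

## 3. Learning where a monotone sequence drops

Let $a_1\ge a_2\ge\dots\ge0$ satisfy $a_i^2\le n/i$, and put $d_i=a_i-a_{i+1}$. We observe $Y_i=a_i+\xi_i$, where the $\xi_i$ are independent and sub-Gaussian. We seek nonnegative weights that correlate well with $(d_i)$.

### Ideal weights

For integers $i,r\ge1$, let $\Omega_r(i)=\sum_{|j-i|<r}d_j$ if $r\le i$, and $\Omega_r(i)=\infty$ if $r>i$. Define the *local resolution*
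$$\ell_i=\min\{r\ge1:\Omega_r(i)\ge r^{-1/2}\}\le i+1 .$$
Since $\Omega_{r+1}(j)\ge\Omega_r(i)$ whenever $|i-j|=1$, we have
$$|\ell_i-\ell_j|\le|i-j|\qquad\text{for all }i,j.\tag{2}$$

Let $\Gamma(x)=\min(x,x^3)$ for $x\ge0$. This function is increasing, and $\Gamma(Ax)\le A^3\Gamma(x)$ for $A\ge1$. Put
$$\sigma_i=\begin{cases}d_i,&\ell_i=1,\\ \ell_i^{-1/2},&\ell_i\ge2,\end{cases}\qquad v_i=\Gamma(\sigma_i)=\frac{\sigma_i}{\ell_i},\qquad S=\sum_{i\ge1}d_iv_i .$$
Note that $d_i\ge1$ when $\ell_i=1$. So always $\sigma_i\ge\ell_i^{-1/2}$ and $v_i\ge\ell_i^{-3/2}$. The minimality of $\ell_i$ gives
$$d_i\le\sqrt2\,\sigma_i,\qquad \Omega_r(i)\le\sqrt2\,\sigma_i\quad(r<\ell_i).\tag{3}$$
For $i>n$ we have $a_i<1$ and $v_i\le1$. Hence $\sum_{i>n}d_iv_i\le1$.

**Lemma 5.** $\sum_iv_i^2\le C(1+S)$.

*Proof.* If $\ell_i=1$, then $v_i^2=d_iv_i$. The indices with $\ell_i=i+1$ contribute at most $\sum_i(i+1)^{-3}$. Every other index satisfies
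$$v_i^2=\ell_i^{-3}\le\ell_i^{-5/2}\sum_{|j-i|<\ell_i}d_j .$$
By (2), $|j-i|<\ell_i$ implies $\ell_i\ge\max(|i-j|,\ell_j/2)$. After summing over $i$, the coefficient of $d_j$ is therefore at most
$$\sum_i\max(|i-j|,\ell_j/2)^{-5/2}\le C\ell_j^{-3/2}\le Cv_j.\qquad∎$$

### Empirical weights

For $1\le i\le n$ and dyadic integers $r\le i$, define
$$\hat D_r(i)=\frac1r\Big(\sum_{j=i-r+1}^{i}Y_j-\sum_{j=i+1}^{i+r}Y_j\Big),\quad \hat\sigma_i=\min_{r}\max\{\hat D_r(i),r^{-1/2}\},\quad w_i=\Gamma(\hat\sigma_i)>0.\tag{4}$$

**Proposition 6.** For every $u\ge1$, with probability at least $1-2e^{-u}$,
$$\frac{\sum_{i\le n}w_id_i}{\|w\|_2}\ge c\sqrt S-C\sqrt u .$$

*Proof.* Write $\hat D_r(i)=D_r(i)+\xi_{i,r}/\sqrt r$, where
$$D_r(i)=\sum_j\big(1-|j-i|/r\big)_+\,d_j .$$
The variable $\xi_{i,r}$ is sub-Gaussian and depends only on the coordinates in $W_{i,r}=(i-r,i+r]$.

*Step 1: the norm.* Let $r_i$ be the largest dyadic integer not exceeding $\max(1,\ell_i/2)$. Then $\ell_i/4<r_i\le i$. By (3), both $D_{r_i}(i)$ and $r_i^{-1/2}$ are at most $2\sigma_i$. Thus $\hat\sigma_i\le2\sigma_i+|\xi_{i,r_i}|/\sqrt{r_i}$, and
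$$w_i^2\le C\big(v_i^2+G_i/r_i\big),\qquad G_i=\min\big(\xi_{i,r_i}^2,\ \xi_{i,r_i}^6/r_i^2\big).$$
For small $c$, the inequality $e^x\le1+xe^x$ gives
$$\log\mathbb Ee^{cG_i}\le c\,r_i^{-2}\,\mathbb E\big[\xi_{i,r_i}^6e^{c\xi_{i,r_i}^2}\big]\le Cr_i^{-2}.$$

If $j\in W_{i,r_i}$, then (2) gives $\ell_i/2\le\ell_j\le2\ell_i$, and so $\ell_j/8<r_i\le\ell_j$. Therefore
$$\sum_{i:\,j\in W_{i,r_i}}\frac1{r_i}\le(2\ell_j+1)\frac8{\ell_j}\le24 .$$
Apply Lemma 4 to the variables $cG_i$ with coefficients $1/r_i$. Since $r_i^{-3}\le64v_i^2$, Lemma 5 shows that, with probability at least $1-e^{-u}$,
$$\|w\|_2^2\le C(S+u).\tag{5}$$

*Step 2: the inner product.* Fix $A\ge4$, to be chosen below. Call $(i,r)$ *relevant* if $i\le n$, $r$ is a dyadic integer, and $A^2\sigma_i^{-2}<r\le i$. Every relevant pair satisfies
$$D_r(i)\ge\sigma_i/2.\tag{6}$$
Indeed, if $\ell_i=1$, then $D_r(i)\ge d_i=\sigma_i$. Otherwise $r>2\ell_i$, so $D_r(i)\ge\Omega_{\ell_i}(i)/2\ge\sigma_i/2$.

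Call $i\le n$ *lost* if $\hat\sigma_i<\sigma_i/A$. In that case the minimizing $r$ in (4) gives a relevant pair with $\hat D_r(i)<\sigma_i/4\le D_r(i)/2$. Hence $\xi_{i,r}^2\ge rD_r(i)^2/4$. It follows that
$$\sum_{i\text{ lost}}d_iv_i\le\sum_{(i,r)\text{ relevant}}c_{i,r}\,\xi_{i,r}^2,\qquad c_{i,r}=\frac{4d_iv_i}{rD_r(i)^2}.$$
By (6) and a geometric sum over $r$, we have $\sum c_{i,r}\le32S/A^2$.

We now check the overlap condition of Lemma 4. Since $v_i\le\sigma_i\le2D_r(i)$, we have $c_{i,r}\le8d_i/(rD_r(i))$. Fix $j$ and $r$. The indices $i\ge1$ with $j\in W_{i,r}$ split into at most four runs of diameter at most $r/2$. If $i$ lies in such a run $R$ and $(i,r)$ is relevant, then $D_r(i)\ge\frac12\sum_{i'\in R}d_{i'}$. So the coefficients in one run sum to at most $16/r$. Summing over runs and over dyadic $r$ gives the overlap bound $M=128$.

By Lemma 4, with probability at least $1-e^{-u}$,
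$$\sum_{i\text{ lost}}d_iv_i\le C(S/A^2+u),$$
where $C$ does not depend on $A$. Choose $A$ so that $C/A^2\le1/2$. Every index $i\le n$ that is not lost has $w_i\ge A^{-3}v_i$. Hence
$$\sum_{i\le n}w_id_i\ge A^{-3}(S/2-1-Cu).\tag{7}$$

If $S/u$ exceeds a large constant, (5) and (7) prove the proposition. Otherwise it holds, for large $C$, because its left side is nonnegative. ∎

## 4. A test for the direction of the centre

Fix $p\in\mathcal M_k$, and put $m=n/16$, $f=mp$ and $g=\sqrt f$. For $b>0$, define
$$H(b)=\int_0^\infty\big(g(x)-g(x+b)\big)^2dx .$$
Let $H_{\rm in}(b)$ and $H_{\rm out}(b)$ be the same integral over $[0,6b]$ and over $[5b,\infty)$, respectively. Set
$$K=1\quad(k=1),\qquad K=\min(k+\log n,\ n^{1/3})\quad(2\le k\le\infty).$$

**Splitting the sample.** The first $\lfloor n/2\rfloor$ observations form the *pilot sample*. Draw independent $N,N'\sim\mathrm{Poisson}(m)$. Let $\Pi$ consist of the next $N$ observations, and $\Pi'$ of the following $N'$. The event $\mathcal E=\{N,N'\le n/4\}$ has probability at least $1-2e^{-m}$. Outside $\mathcal E$, the estimator outputs $0$.

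For the analysis, extend the sample to an infinite i.i.d. sequence. Then $\Pi$ and $\Pi'$ are independent Poisson processes with intensity $f(\cdot-\mu)$, and they are independent of the pilot.

Given $s\in\mathbb R$ and $b>0$, we build a statistic $T(s,b)$ from two parts.

**Outer part.** For $i\ge1$, consider the mirrored bins $s\pm b\,[i+\frac72,i+\frac92)$. Let $Y_i$ be the square root of the number of points of $\Pi'$ in the two bins together. Compute $w$ from $Y$ by (4). Let $N_i^+$ and $N_i^-$ be the numbers of points of $\Pi$ in the right and left bins, and set
$$Z_i=\sqrt{N_i^+}-\sqrt{N_i^-},\qquad T_{\rm out}=\frac1{\|w\|_2}\sum_{i\le n}w_i(Z_i+Z_{i+1}).$$

**Inner part.** Order the points of $\Pi$ by increasing distance from $s$. Let $\chi_i=+1$ if the $i$-th point lies to the right of $s$, and $\chi_i=-1$ otherwise. Put $\chi_i=0$ for $i>N$. For $1\le j\le n$ and dyadic integers $r\le n$, set
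$$V_{j,r}=\frac1{\sqrt r}\sum_{i=j+r-1}^{j+2r-2}\chi_i,\qquad U^\pm=\max_j\Big(\sum_r(\pm V_{j,r})_+^2\Big)^{1/2}.$$

Finally, define
$$T(s,b)=T_{\rm out}+\big(U^+-3\sqrt{\log n}\big)_+-\big(U^--3\sqrt{\log n}\big)_+ .$$
Only the first $2n$ pairs of bins are used. With sorting and prefix sums, computing $T(s,b)$ takes $O(n\log n)$ operations.

**Proposition 7.** There is a universal constant $C_0$ with the following property. Suppose $b\le|\mu-s|\le5b$, $u\ge1$, and
$$H_{\rm out}(b)\ge C_0\big(u+\sqrt{Ku}\big)\qquad\text{or}\qquad H_{\rm in}(b)\ge C_0(u+\log n).\tag{8}$$
Then $\mathbb P\big(\mathcal E\cap\{(\mu-s)\,T(s,b)\le0\}\big)\le5e^{-u}$.

The rest of this section proves the proposition. Reflecting the data about $s$ changes the sign of $T$, almost surely. By reflection, translation and scaling, we may assume $s=0$, $b=1$ and $1\le\mu\le5$.

### 4.1. The outer part

Let $F(x)=\int_{x-1/2}^{x+1/2}f$. This function is even and nonincreasing on $[0,\infty)$. If $k<\infty$, it is a sum of at most $k$ even log-concave functions, because convolution preserves log-concavity. The expected counts in the $i$-th right and left bins are
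$$\rho_i=F(i+4-\mu),\qquad\lambda_i=F(i+4+\mu).$$
They satisfy $\rho_i\ge\rho_{i+1}\ge\lambda_i\ge\lambda_{i+1}$.

Put $\nu_i=\rho_i+\lambda_i$ and $a_i=\psi(\nu_i)=\mathbb EY_i$. The sequence $\nu$ is nonincreasing with sum at most $n$, so $a_i^2\le n/i$. By Lemma 3, Section 3 applies, and we use its notation.

We have $\nu_i-\nu_{i+1}\le(\rho_i-\lambda_i)+(\rho_{i+1}-\lambda_{i+1})$. So (1) gives $\mathbb E(Z_i+Z_{i+1})\ge d_i/6$. Given $\Pi'$, the centred version of $T_{\rm out}$ is sub-Gaussian. By Proposition 6, with probability at least $1-3e^{-u}$,
$$T_{\rm out}\ge c\sqrt S-C\sqrt u.\tag{9}$$

It remains to compare $S$ with $H_{\rm out}(1)$.

**Lemma 8.** For every dyadic integer $L$,
$$H_{\rm out}(1)\le C\,(1+LS+K/L).$$

*Proof.* *Step 1: discretization.* Let $y_i=i+4-\mu\ge0$. For $x\in[y_i+\frac12,y_i+\frac32]$ we have $f(x)\le\rho_i$ and $f(x+1)\ge\rho_{i+3}$. These intervals cover $[5,\infty)$, so
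$$H_{\rm out}(1)\le\sum_i(\sqrt{\rho_i}-\sqrt{\rho_{i+3}})^2\le9\sum_i(\sqrt{\rho_i}-\sqrt{\rho_{i+1}})^2 .$$
In the last sum, the terms with $\rho_i\le1$ total at most $1$. If $\rho_i>1$, then $1+\nu_i\le3\rho_i$, and (1) gives
$$\sqrt{\rho_i}-\sqrt{\rho_{i+1}}\le(\nu_i-\nu_{i+1})/\sqrt{\rho_i}\le2\sqrt3\,d_i .$$
Thus $H_{\rm out}(1)\le C(1+\sum d_i^2)$.

By (3), $d_i\le\sqrt2\,\ell_iv_i$. Hence $\sum_{\ell_i\le L}d_i^2\le\sqrt2\,LS$. It suffices to prove
$$\sum_{\ell_i>L}d_i^2\le C(S+K/L).\tag{10}$$

*Step 2: the bound (10) with $n^{1/3}$ in place of $K$.* If $\ell_i>L$, then $i\ge L$ and $\Omega_L(i)<L^{-1/2}$. Consider the blocks $[tL,(t+1)L)$ for integers $t\ge1$. A block containing such an $i$ has total drop less than $L^{-1/2}$, so it contributes at most $1/L$.

Let $t_0=\lceil n^{1/3}\rceil$. The blocks with $t<t_0$ contribute at most $n^{1/3}/L$. The remaining indices with $\ell_i>L$ contribute at most
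$$L^{-1/2}a_{t_0L}\le L^{-1/2}\sqrt{n/(t_0L)}\le n^{1/3}/L .$$

*Step 3: the bound (10) with $k+\log n$ in place of $K$, for $k<\infty$.* The sequence $\nu$ is a sum of at most $2k$ nonincreasing log-concave sequences, which we call components. Fix a dyadic integer $r$, and let $\mathcal I_r=\{i:r<\ell_i\le2r\}$. For $i\in\mathcal I_r$ we have $d_i\le a_i-a_{i+r}\le\Omega_r(i)<r^{-1/2}$. By (1),
$$\frac{\nu_i-\nu_{i+r}}{\sqrt{1+\nu_i}}\le2r^{-1/2}\qquad(i\in\mathcal I_r).\tag{11}$$

Call a component $\alpha$ *fast at $i$* if $\alpha_{i+1}\le e^{-1/r}\alpha_i$. By log-concavity, it is then fast at every later index. If $\alpha$ is not fast at $i$, write $\alpha_{i+1}=e^{-\gamma}\alpha_i$ with $0\le\gamma<1/r$. Log-concavity gives
$$\alpha_i-\alpha_{i+r}\ge(1-e^{-\gamma r})\alpha_i\ge\tfrac12\gamma r\alpha_i\ge\tfrac r2(\alpha_i-\alpha_{i+1}).$$
Put
$$\epsilon_i=\frac1{\sqrt{1+\nu_i}}\sum_{\alpha\text{ fast at }i}(\alpha_i-\alpha_{i+1}).$$
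For $i\in\mathcal I_r$, (1) and (11) now give $d_i\le12r^{-3/2}+3\epsilon_i$. Since $v_i\ge(2r)^{-3/2}$ and $d_i<r^{-1/2}$,
$$\sum_{i\in\mathcal I_r}d_i^2\le C\sum_{i\in\mathcal I_r}d_iv_i+3r^{-1/2}\sum_{i\in\mathcal I_r}\epsilon_i.\tag{12}$$

Call an interval of indices a *phase* if both the set of fast components and $\lfloor\log_2(1+\nu_i)\rfloor$ are constant on it. The positive integers split into at most $2k+1+\log_2(1+n)$ phases.

Let $P$ be a phase that meets $\mathcal I_r$, and let $i_0=\min(P\cap\mathcal I_r)$. Let $R$ be the sum of $\alpha_{i_0}$ over the components that are fast at $i_0$. Each of them decreases by a factor of at least $e$ over the next $r$ steps. So (11) gives
$$R/\sqrt{1+\nu_{i_0}}\le4r^{-1/2}.\tag{13}$$
Within $P$, the quantity $1+\nu_i$ varies by a factor of at most $2$. Telescoping therefore gives
$$\sum_{i\in P,\ i\ge i_0}\epsilon_i\le\sqrt2\,R/\sqrt{1+\nu_{i_0}}\le Cr^{-1/2}.$$
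Thus the last term of (12) is at most $C(k+\log n)/r$. Summing over dyadic $r\ge L$ completes this step.

*Step 4: the bound (10) for $k=1$.* The components are now $\rho$ and $\lambda$. They sample the same log-concave function at points $2\mu\le10$ apart. Hence the indices split into three parts, some possibly empty: an initial interval where neither is fast, at most ten further indices, and a final interval where both are fast.

On the first part, $\epsilon_i=0$. Each index in the second part is a phase by itself. If the third part meets $\mathcal I_r$, let $i_0$ be their first common index. Then (13) holds with $R=\nu_{i_0}$, and (1) gives
$$\sum_{i\ge i_0}\epsilon_i\le2\sum_{i\ge i_0}d_i\le2a_{i_0}\le\frac{6\nu_{i_0}}{\sqrt{1+\nu_{i_0}}}\le Cr^{-1/2}.$$
So the last term of (12) is at most $C/r$. Summing over dyadic $r\ge L$ proves (10) with $K=1$. ∎

### 4.2. The inner part

Condition on the ordered distances $t_1<\dots<t_N$ of the points of $\Pi$ from $0$. The signs $\chi_i$ are then independent, with means
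$$\beta(t_i),\qquad\text{where}\quad\beta(t)=\frac{f(t-\mu)-f(t+\mu)}{f(t-\mu)+f(t+\mu)}\ge0 .$$
Write $V_{j,r}=\bar V_{j,r}+\tilde V_{j,r}$, where $\bar V_{j,r}\ge0$ is the conditional mean.

For fixed $j$, the blocks defining $V_{j,r}$ are disjoint. Hoeffding's lemma gives $\mathbb Ee^{t\tilde V_{j,r}}\le e^{t^2/2}$, and hence $\mathbb Ee^{\tilde V_{j,r}^2/4}\le\sqrt2$. There are at most $\log_2(2n)$ values of $r$, so $\mathbb E\exp(\frac14\sum_r\tilde V_{j,r}^2)\le\sqrt{2n}$. By a union bound over $j$, with probability at least $1-e^{-u}$,
$$\max_j\sum_r\tilde V_{j,r}^2\le9\log n+4u .$$
The positive part is 1-Lipschitz, so on this event
$$U^-\le3\sqrt{\log n}+2\sqrt u,\qquad U^+\ge\max_j\Big(\sum_r\bar V_{j,r}^2\Big)^{1/2}-3\sqrt{\log n}-2\sqrt u.\tag{14}$$

Choose $z\in\{0,\dots,5\}$ with $\int_z^{z+1}(g(x)-g(x+1))^2dx\ge H_{\rm in}(1)/6$. Define
$$\kappa(x)=\frac{f(x)-f(z+2)}{2f(x)}$$
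when $z<x<z+1$ and $f(x)>0$, and $\kappa(x)=0$ otherwise. Then $0\le\kappa\le1/2$, and $\kappa$ is nonincreasing on $(z,\infty)$. Since $2\mu\ge2$, we also have $\beta(t_i)\ge\kappa(t_i-\mu)$.

Let $W=\sum_i\kappa(t_i-\mu)^2$. The distances form a Poisson process with intensity $f(t-\mu)+f(t+\mu)$. Therefore
$$\mathbb EW\ge\int\kappa^2f\ge\frac14\int_z^{z+1}\big(g(x)-g(z+2)\big)^2dx\ge\frac{H_{\rm in}(1)}{24}.$$
The Laplace functional of the process gives $\mathbb Ee^{-W}\le e^{-\mathbb EW/2}$. So $W\ge H_{\rm in}(1)/48-u$ with probability at least $1-e^{-u}$.

Suppose $\mathcal E$ holds and $W>0$. Let $j$ be the first index with $t_j>\mu+z$. The blocks for this $j$ cover $\{j,\dots,N\}$. The block of length $1$ contributes at most $\bar V_{j,1}^2$ to $W$. By monotonicity of $\kappa$, each index in the block of length $2r$ has $\kappa(t_i-\mu)\le\bar V_{j,r}/\sqrt r$. That block therefore contributes at most $2\bar V_{j,r}^2$. Hence $W\le3\sum_r\bar V_{j,r}^2$.

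Combining this with (14), on $\mathcal E$ and outside the exceptional events,
$$U^+\ge c\sqrt{H_{\rm in}(1)}-C\sqrt{u+\log n}.\tag{15}$$

### 4.3. Proof of Proposition 7

By (9), (14) and (15), on $\mathcal E$ and outside an event of probability at most $5e^{-u}$,
$$T\ge c\sqrt S+\Big(c\sqrt{H_{\rm in}(1)}-C\sqrt{u+\log n}\Big)_+-C\sqrt u .$$
Under the second condition in (8), this is positive when $C_0$ is large.

Under the first condition, let $L$ be the smallest dyadic integer with $L\ge\sqrt{K/u}$. Then $1+K/L\le u+\sqrt{Ku}$ and $Lu\le2(u+\sqrt{Ku})$. Lemma 8 gives $S\ge\frac12(C_0/C-1)u$. Again $T>0$ when $C_0$ is large. ∎

## 5. The estimator and the proof of Theorem 1

### 5.1. Growth of the signal across scales

The function $H$ is nondecreasing and tends to $m/2$ at infinity. Moreover,
$$H(2b)\le4H(b),\qquad H(b)\le\int_0^bf,\qquad H(b)\le m\,h^2(p,p_b)\le2H(b).\tag{16}$$
The first bound is the triangle inequality in $L^2$. The second follows from $(g(x)-g(x+b))^2\le f(x)-f(x+b)$. For the third, symmetry gives $m\,h^2(p,p_b)=\int_{-b/2}^\infty(g(x)-g(x+b))^2dx$, and for $0<y<b/2$ we have $0\le g(-y)-g(b-y)\le g(y)-g(y+b)$.

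**Lemma 9.** Let $b_0>0$ and $b=2^jb_0$, where $j\ge0$ is an integer. Suppose that $H_{\rm out}(b)<2^jH(b_0)/5$. Then $H_{\rm in}(b)\ge H(b_0)/2$. If $k=1$, then also $H(b)\ge m/2048$.

*Proof.* Let $\zeta(x)=(g(x)-g(x+b_0))^2$. By monotonicity, for $x>0$,
$$(g(x)-g(x+b))^2\ge\sum_{l=0}^{2^j-1}\zeta(x+lb_0).$$
Hence $H_{\rm out}(b)\ge2^j\int_{6b}^\infty\zeta$ and $H_{\rm in}(b)\ge\int_0^{6b}\zeta$. The hypothesis gives $\int_{6b}^\infty\zeta<H(b_0)/5$, and the first claim follows.

Now let $k=1$, so that $g$ is log-concave. Suppose $g(12b)\ge g(0)/2$. The function $1-g(x+b_0)/g(x)$ is nondecreasing on $[0,12b]$, so $\zeta(x+6b)\ge\zeta(x)/4$ for $0\le x\le6b$. This gives $\int_{6b}^\infty\zeta\ge H(b_0)/5$, a contradiction.

Thus $g(16b)\le g(0)/2$. By log-concavity, $g(x+16b)\le g(x)/2$ for all $x\ge0$. So $H(16b)\ge m/8$, and (16) gives $H(b)\ge m/2048$. ∎

### 5.2. The estimator

A *cut* of a bounded closed interval $B$ of positive length is the following operation.

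1. Choose $b\in2^{\mathbb Z}$ with $4b<|B|\le8b$.
2. Choose a point $s\in b\mathbb Z$ nearest to the midpoint of $B$.
3. If $T(s,b)>0$, replace $B$ by $B\cap[s-b,\infty)$. Otherwise replace it by $B\cap(-\infty,s+b]$.

The new interval is nonempty, and its length is at most $|B|/2+3b/2\le\frac78|B|$. If $\mu\in B$, the cut can remove $\mu$ only when
$$b\le|\mu-s|\le5b\qquad\text{and}\qquad(\mu-s)\,T(s,b)\le0.\tag{17}$$

For each dyadic integer $q$ with $2\le q\le\lfloor n/2\rfloor$, let $J_q$ be a shortest closed interval containing $q$ pilot points. Its length $\tau_q$ is positive almost surely. Let $I_q$ be the closed $n\tau_q$-neighbourhood of $J_q$.

> **Estimator.** Start with $B=\mathbb R$, and go through the values of $q$ in decreasing order. If $B\cap I_q=\emptyset$, stop. Otherwise replace $B$ by $B\cap I_q$, and cut it until $|B|\le\tau_q/n$. At the end, output the midpoint of $B$.

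Each of the $O(\log n)$ stages makes $O(\log n)$ cuts, so the total cost is $O(n\log^3n)$. Every scale $b$ that is used belongs to
$$\mathcal B=2^{\mathbb Z}\cap\bigcup_q\big[\tau_q/(8n),\ n\tau_q\big].$$
This set depends only on the pilot, and $|\mathcal B|\le C\log^2n\le n$.

### 5.3. Proof of Theorem 1

We choose a large constant $C_1$ after $C_0$, and the constant $C$ of the theorem last. Put
$$u_0=\log(1000/\delta),\qquad u_1=\log(1000n/\delta).$$
The theorem is vacuous if $C\Phi\ge n$. We may therefore assume that $\Phi/n$ and $u_1/n$ are smaller than any prescribed universal constant.

Since $\sqrt{u_0\log n}\le u_0+\log n$, we have $u_0+\sqrt{Ku_0}=O(\Phi)$. For $k\ge2$ we also have $u_1=O(\Phi)$.

Let $b_0$ be the smallest element of $2^{\mathbb Z}$ with $H(b_0)\ge C_1\Phi$. It exists because $H(0+)=0$ and $H(\infty)=m/2$.

*The tests.* Let $b=2^jb_0$ with $j\ge0$. If $H_{\rm out}(b)\ge2^jH(b_0)/5$, then (8) holds with $u=2^ju_0$. Otherwise Lemma 9 shows that (8) holds with $u=u_1$. Indeed, for $k\ge2$ it gives $H_{\rm in}(b)\ge C_1\Phi/2$. For $k=1$ it gives $\max(H_{\rm in}(b),H_{\rm out}(b))\ge m/4096\ge2C_0u_1$.

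At each scale $b$, at most ten points $s\in b\mathbb Z$ satisfy $b\le|\mu-s|\le5b$. Condition on the pilot and apply Proposition 7. The probability that $\mathcal E$ holds and that (17) occurs for some $b\in\mathcal B$ with $b\ge b_0$ and some $s\in b\mathbb Z$ is at most
$$50\Big(\sum_{j\ge0}e^{-2^ju_0}+ne^{-u_1}\Big)\le\delta/5 .$$

*The pilot.* Let $q^*$ be the dyadic integer in $[3u_1,6u_1)$. It satisfies $2\le q^*\le\lfloor n/2\rfloor$.

Consider the event that some interval of $p_\mu$-mass at most $1/(2n)$ contains $q^*$ pilot points. A union bound over the leftmost point and the other $q^*-1$ points bounds its probability by
$$n\cdot n^{q^*-1}(2n)^{-(q^*-1)}\le\delta/10 .$$
If $\mu\notin I_q$, then $J_q$ has mass at most $1/(2n)$, because $p(x)\le1/(2|x|)$. So, with probability at least $1-\delta/10$, we have $\mu\in I_q$ for all $q\ge q^*$.

Next, $H(2nb_0)\ge12u_1$. For $k\ge2$ this follows from $H(b_0)\ge C_1\Phi$. For $k=1$, apply Lemma 9 with $n\le2^j<2n$. Its hypothesis holds because $H_{\rm out}\le m/2$, and it gives $H(2nb_0)\ge m/2048\ge12u_1$.

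By (16), the expected number of pilot points in $[\mu,\mu+2nb_0]$ is at least $12u_1\ge2q^*$. By Chernoff's bound, $\tau_{q^*}\le2nb_0$ except with probability at most $e^{-12u_1/8}\le\delta/10$.

*Conclusion.* We also have $\mathbb P(\mathcal E^c)\le2e^{-m}\le\delta/10$. So with probability at least $1-\delta$, none of these failures occurs. Assume this.

Intersections in the stages $q\ge q^*$ retain $\mu$. A cut made while $|B|>8b_0$ has $b>b_0$, so it also retains $\mu$. In particular, the algorithm cannot stop in these stages while $|B|>8b_0$. Stage $q^*$ cuts until $|B|\le\tau_{q^*}/n\le2b_0$. Hence there is a first moment at which $|B|\le8b_0$, and at that moment $\mu\in B$. The later intervals are nested, so $|\hat\mu-\mu|\le8b_0$.

Finally, by (16) and the minimality of $b_0$,
$$m\,h^2(p,p_{16b_0})\le2H(16b_0)\le2\cdot4^5H(b_0/2)<2048\,C_1\Phi .$$
Thus $16b_0\le\omega_p(C\Phi/n)$ for large $C$. ∎

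## 6. Proof of Theorem 2

Let $u=\log(1/\delta)\le n$. Call a number $\Psi>0$ *hard* if, for every estimator, there are $p\in\mathcal M_k$, $\mu\in\mathbb R$ and $\Delta>0$ such that
$$\mathbb P(|\hat\mu-\mu|\ge\Delta)>\delta,\qquad h^2(p,p_t)\ge\frac{c\Psi}n\min(t/\Delta,1)\quad\text{for all }t\ge0.\tag{18}$$
The second condition gives $A\,\omega_p(c\Psi/(2An))\le\Delta/2$ for every $A\ge1$. It therefore suffices to find a hard $\Psi\ge c\Phi$. We treat the three terms of $\Phi$ separately.

### 6.1. The term $\log(1/\delta)$

Let $p$ be uniform on $[-\frac12,\frac12]$, so that $h^2(p,p_t)=\min(t,1)$. Take $\mu=\pm\Delta$ with $\Delta=u/(16n)$. The two sample laws have overlap $(1-2\Delta)^n\ge e^{-4n\Delta}=\delta^{1/4}$. Under one of them, the error is at least $\Delta$ with probability at least $\delta^{1/4}/2>\delta$. So $u$ is hard.

This settles $k=1$. Assume $k\ge2$ from now on.

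### 6.2. The term $\log n$

Let $\varphi$ be the standard normal density. For a small constant $c_1$, put
$$\eta=\frac{c_1\log n}n,\qquad p=(1-\eta)\varphi+\tfrac12\mathbf 1_{[-\eta,\eta]}\in\mathcal M_2 .$$
We have $p\le1$, and $p$ drops by $1/2$ at $\eta$. So $\sqrt{p(x)}-\sqrt{p(x+t)}\ge1/4$ for $\eta-\min(t,\eta)<x<\eta$. By (16), $h^2(p,p_t)\ge\min(t,\eta)/16$.

Take $\Delta=n^{-3/4}/2$, which exceeds $\eta$ for large $n$. Let $\mu_j=2j\Delta$ for $1\le j\le\lfloor n^{1/4}\rfloor$. Then $\mu_j^2\le1/n$, and
$$\mathrm{KL}(p_{\mu_j}\|\varphi)\le\chi^2(p_{\mu_j}\|\varphi)\le3\int\frac{(\varphi_{\mu_j}-\varphi)^2+\eta^2\varphi_{\mu_j}^2+\frac14\mathbf 1_{[\mu_j-\eta,\mu_j+\eta]}}{\varphi}\le C\Big(\frac1n+\eta\Big).$$
By Fano's inequality, every rule for identifying $j$ has average error probability at least
$$1-\frac{C(1+c_1\log n)+\log2}{\log\lfloor n^{1/4}\rfloor}.$$
This is at least $1/2$ when $c_1$ is small and $n$ is large. An estimate with error less than $\Delta$ identifies $j$. So $\log n$ is hard.

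The density $p$ is fixed in this argument. The $\log n$ term is therefore necessary even when $p$ is known.

### 6.3. The square-root term

Let $J=\min(k-1,\lfloor(n/3)^{1/3}\rfloor)$, which is of order $\min(k,n^{1/3})$. If $u>J$, then $\sqrt{Ju}\le u$, and Section 6.1 covers this term. Assume $u\le J$. We show that $\sqrt{Ju}$ is hard.

**The prior.** For a small constant $c_2\le1$, put
$$\ell=\frac{J^2}n\le\frac1{3J},\qquad\Delta=c_2\,\ell\sqrt{u/J}\le\ell .$$
Let $z_1,\dots,z_J$ be independent, with $z_j$ uniform on $(j-1)/J+[\ell,2\ell]$. Define
$$\pi(x)=e^{-(|x|-2)_+},\qquad\Lambda_z(x)=n\Big(\pi(x)+\frac1J\sum_{j=1}^J\mathbf 1\{|x|\le z_j\}\Big),\qquad p^z=\frac{\Lambda_z}{\int\Lambda_z}.$$
Then $p^z\in\mathcal M_{J+1}\subset\mathcal M_k$ and $6n\le\int\Lambda_z\le8n$.

We have $p^z\le1/3$, and $p^z$ drops by at least $1/(8J)$ at each $z_j$. So $\sqrt{p^z(x)}-\sqrt{p^z(x+t)}\ge1/(10J)$ on each of the $J$ disjoint intervals $(z_j-\min(t,\ell),z_j)$. By (16),
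$$h^2(p^z,p^z_t)\ge\frac{\min(t,\ell)}{100J}\ge\frac{c_2\sqrt{Ju}}{100\,n}\min(t/\Delta,1).$$
This is the second condition of (18), for every $z$.

**Two mixtures.** Let $Q_\pm$ be the law of a Poisson process with intensity $\Lambda_z(\cdot-\mu)$, where $\mu=\pm\Delta$, averaged over $z$. We bound the affinity $\int\sqrt{dQ_+\,dQ_-}$ from below.

Split the line into the regions
$$A_j=\{(j-1)/J\le|x|<j/J\}\quad(1\le j\le J),\qquad A_0=\{|x|\ge1\}.$$
Since $z_j\pm\Delta\in[(j-1)/J,j/J]$, the intensity on $A_j$ depends on $z$ only through $z_j$. The intensity on $A_0$ does not depend on $z$. So $Q_+$ and $Q_-$ are product measures over these regions, and the affinity factorizes.

Since $\int((\sqrt\pi)')^2=1/2$, the affinity on $A_0$ is
$$\exp\Big(-\frac n2\int_{A_0}\big(\sqrt{\pi(x-\Delta)}-\sqrt{\pi(x+\Delta)}\big)^2dx\Big)\ge e^{-n\Delta^2}\ge e^{-J\Delta^2/\ell^2}.\tag{19}$$
The last step uses $n\ell^2=J^4/n\le J$.

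**One pair of steps.** Fix $j\ge1$, and let $P_{y,\mu}$ be the law of the process on $A_j$ when $z_j=y$. Put $\lambda_0=n(1+(J-j)/J)\ge n$. The intensity is
$$\lambda_0+\tfrac nJ\mathbf 1\{|x|\le y+\mu\}\quad(x>0),\qquad\lambda_0+\tfrac nJ\mathbf 1\{|x|\le y-\mu\}\quad(x<0).$$

For Poisson laws $P,P',P''$ on a bounded set, with intensities $\lambda,\lambda',\lambda''$ bounded above and away from zero, the likelihood formula gives
$$\int\frac{dP\,dP'}{dP''}=\exp\int\frac{(\lambda-\lambda'')(\lambda'-\lambda'')}{\lambda''}.$$
Let $y,y',y''$ be independent copies of $z_j$. For $\mu,\mu'\in\{\pm\Delta\}$, we obtain
$$\mathcal K(\mu,\mu'):=\int\frac{dP_{y,\mu}\,dP_{y',\mu'}}{dP_{y'',\Delta}}=\exp\big\{\Theta(y+\mu,y'+\mu',y''+\Delta)+\Theta(y-\mu,y'-\mu',y''-\Delta)\big\}.$$
Here
$$\Theta(x,x',x'')=\gamma_1\big(\min(x,x')-x''\big)_++\gamma_2\big(x''-\max(x,x')\big)_+,$$
with $\gamma_1=(n/J)^2/\lambda_0$ and $\gamma_2=(n/J)^2/(\lambda_0+n/J)$. Both coefficients are at most $1/\ell$.

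Let $\bar P_\pm=\mathbb E_yP_{y,\pm\Delta}$. Apply Jensen's inequality to the reciprocal of the density of $\bar P_+$, and then expand the square:
$$\begin{aligned}\chi^2(\bar P_-\|\bar P_+)&\le\mathbb E_{y''}\int\frac{(d\bar P_+-d\bar P_-)^2}{dP_{y'',\Delta}}\\&=\mathbb E\big[\mathcal K(\Delta,\Delta)-\mathcal K(\Delta,-\Delta)-\mathcal K(-\Delta,\Delta)+\mathcal K(-\Delta,-\Delta)\big].\end{aligned}$$
The four exponents lie in $[0,6]$ and differ by at most $C\Delta/\ell$. So the bracket is always at most $C\Delta/\ell$ in absolute value.

Suppose $y,y',y''$ are pairwise more than $2\Delta$ apart. Then both shifted triples have the same ordering as $(y,y',y'')$. The function $\Theta$ is linear on the set of triples with a given ordering, so the opposite shifts cancel. All four exponents equal $2\Theta(y,y',y'')$, and the bracket vanishes.

The remaining case has probability at most $12\Delta/\ell$. Therefore
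$$\chi^2(\bar P_-\|\bar P_+)\le C\Delta^2/\ell^2.\tag{20}$$

**Conclusion.** By Jensen's inequality, an affinity is at least $e^{-\mathrm{KL}/2}\ge e^{-\chi^2/2}$. So (19) and (20) give, for small $c_2$,
$$\int\sqrt{dQ_+\,dQ_-}\ge e^{-CJ\Delta^2/\ell^2}=e^{-Cc_2^2u}\ge\delta^{1/8}.$$
By Le Cam's inequality, the average error probability of any test is at least one quarter of the squared affinity. Here this is at least $\delta^{1/4}/4\ge2\delta$.

Given an estimator, define a test as follows. If the process has at least $n$ points, select $n$ of them uniformly at random, in random order. Apply the estimator and output its sign. With fewer points, answer arbitrarily.

Given $z$, $\mu$ and the number of points, the selected points are i.i.d. from $p^z_\mu$. The probability of fewer than $n$ points is at most $e^{-(\sqrt6-1)^2n}<\delta$. The test is correct whenever the estimation error is less than $\Delta$. Hence $\mathbb P(|\hat\mu-\mu|\ge\Delta)>\delta$ for some $z$ and some $\mu\in\{\pm\Delta\}$, and $\sqrt{Ju}$ is hard.

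The largest of $u$, $\log n$ and $\sqrt{Ju}$ is at least $c\Phi$. This proves Theorem 2. ∎

## References

[B] P. J. Bickel. On adaptive estimation. *Ann. Statist.* 10 (1982), 647–671.

[CS] S. Compton and T. Schramm. Algorithms for adaptive and heteroskedastic linear regression at the computational threshold. arXiv:2608.18402, 2026.

[CV] S. Compton and G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.

[F] H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.* 20 (1992), 1893–1901.

[L] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990), 454–466.

[LC] L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.* 1 (1973), 38–53.

[LY] Y. Liang and H. Yuan. Learning entangled single-sample Gaussians in the subset-of-signals model. *COLT*, 2020.

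[PJL] A. Pensia, V. Jog and P.-L. Loh. Estimating location parameters in entangled single-sample distributions. arXiv:1907.03087, 2019.

[S] C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* 3 (1975), 267–284.

[WG] Q. Wang and C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749, 2026.
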